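\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Optimal square function estimates]{Optimal square function estimates for quadratic manifolds and their cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
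We determine the quadratic manifolds, of any dimension $d$ and any codimension, for which the $L^4$-square function estimate holds, and we do the same for their conical extensions. The condition is that the quadratic map has no cusps, in a uniform sense. If it holds, there is no loss for the manifold and a loss of at most $(\log\delta^{-1})^{d/4}$ for the cone. The exponent $d/4$ is attained. If it fails, both estimates lose a power of $\delta$. The best constant for the cone has order $(\log\delta^{-1})^{1/4}$ if and only if Schippa's transversality assumption holds.
\end{abstract}

\maketitle

\section{Introduction}

Let $B:\R^d\times\R^d\to\R^l$ be symmetric and bilinear, and write
\[
Q(u)=B(u,u),\qquad B_b=B(b,\cdot).
\]
We study the quadratic manifold and its conical extension,
\[
M_Q=\{(\xi,Q(\xi)):|\xi|<1\},\qquad
\mathcal CM_Q=\{(\xi,Q(\xi)/h,h):|\xi|<1,\ h\in[1/2,1]\}.
\]
Affine terms in $Q$ can be removed by a change of variables. For either manifold $\mathcal M$, let $\Theta_\delta$ be the canonical covering of its $\delta$-neighborhood by pieces of angular width $\delta^{1/2}$ (see Section \ref{s:prelim}). For $0<\delta\le1/4$ let $\Sq(\mathcal M,\delta)$ be the best constant in
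\[
\big\|\sum_{\theta\in\Theta_\delta}f_\theta\big\|_{L^4}\le\Sq(\mathcal M,\delta)\,\big\|\big(\sum_{\theta\in\Theta_\delta}|f_\theta|^2\big)^{1/2}\big\|_{L^4},
\]
where the $f_\theta$ are arbitrary Schwartz functions with $\supp\hat f_\theta\subseteq\theta$.

\subsection{Square function estimates for quadratic manifolds}

The bound $\Sq(M_Q,\delta)\lesssim1$ is due to Fefferman and C\'ordoba \cite{Fefferman,Cordoba} for the parabola. For the complex parabola see Biggs--Brandes--Hughes \cite{BBH}. Schippa \cite[Theorem~1.2]{Schippa} proved it under a determinant condition which amounts to the following.

\begin{assumption}[Transversality]\label{a:trans}
$B(b,e)\ne0$ for all $b,e\in\R^d\setminus\{0\}$.
\end{assumption}

This says that $Q$ has no singular points except the origin. We show that folds may be allowed, and that cusps are the only obstruction.

\begin{assumption}[No cusps]\label{a:cusp}
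There is $c>0$ such that
\begin{equation}\label{e:cusp}
|B(b,e)|+|Q(e)+B(b,y)|+|y|\ge c\qquad\text{for all }b,y\in\R^d,\ e\in\mathbb S^{d-1}.
\end{equation}
\end{assumption}

To explain the name, call $(b,e)$ with $|e|=1$ a \emph{cusp} if $B(b,e)=0$ and $Q(e)+B(b,y)=0$ for some $y$. Then $Q(b+se+s^2y/2)=Q(b)+O(s^3)$, and \eqref{e:cusp} fails for $(tb,e,y/t)$ as $t\to\infty$. Assumption \ref{a:trans} gives $|B(b,e)|\gtrsim|b||e|$ and hence implies Assumption \ref{a:cusp}.

\begin{theorem}[Characterization for quadratic manifolds]\label{t:manifold}
The following are equivalent:
\begin{enumerate}
\item[(i)] Assumption \ref{a:cusp} holds.
\item[(ii)] The sets $E_w=\{v\in\R^d:|Q(v)-w|\le1\}$ can be covered by $O(1)$ unit balls, uniformly in $w\in\R^l$.
\item[(iii)] $\Sq(M_Q,\delta)\lesssim1$.
\end{enumerate}
If they fail, then $\Sq(M_Q,\delta)\gtrsim\delta^{-c}$ for some $c>0$.
\end{theorem}

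\subsection{Square function estimates for cones over quadratic manifolds}

Guth--Wang--Zhang \cite{GWZ} proved $\Sq(\mathcal CM_Q,\delta)\lesssim_\varepsilon\delta^{-\varepsilon}$ for the cone in $\R^3$. Schippa obtained the same bound for the cone over the complex parabola \cite{Schippa24}, and then for all $Q$ satisfying Assumption \ref{a:trans} \cite[Theorem~1.4]{Schippa}. For the cone in $\R^3$, Cushman--Demeter--Wu \cite{CDW} recently showed that the best constant has order $(\log\delta^{-1})^{1/4}$. Their proof uses the linear ordering of the sectors. In other directions, Deng--Li--Liu \cite{DLL} treat the cone with a complex radial parameter, and Temur \cite{Temur} treats light cones in higher dimensions, where the critical exponent is below $4$.

Under Assumption \ref{a:cusp} we attach two integers to $Q$.
\begin{itemize}
\item $\mu(Q)$ is the largest number of nonzero vectors $e_i\in\R^d$ with $B(e_i,e_j)=0$ for $i\ne j$.
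\item The \emph{multiplicity} $\nu(Q)$ is the least $\nu$ for which there are $\alpha,C>0$ such that every set
\[
E_w\cap\{v\neq0:|v/|v|-e|\le\alpha\},\qquad w\in\R^l,\ e\in\mathbb S^{d-1},
\]
can be covered by $\nu$ balls of radius $C$.
\end{itemize}

\begin{theorem}[Optimal estimates for the conical extension]\label{t:cone}
Let $Q$ be any quadratic map as above.
\begin{enumerate}
\item[(a)] If Assumption \ref{a:trans} holds, then $\Sq(\mathcal CM_Q,\delta)\sim(\log\delta^{-1})^{1/4}$.
\item[(b)] If Assumption \ref{a:cusp} holds, then
\[
(\log\delta^{-1})^{\frac{\mu(Q)}4}\lesssim\Sq(\mathcal CM_Q,\delta)\lesssim(\log\delta^{-1})^{\frac{1+\log_2\nu(Q)}4}\le(\log\delta^{-1})^{\frac d4}.
\]
\item[(c)] If Assumption \ref{a:cusp} fails, then $\Sq(\mathcal CM_Q,\delta)\gtrsim\delta^{-c}$ for some $c>0$.
\end{enumerate}
\end{theorem}

Thus the conclusion of \cite[Theorem~1.4]{Schippa} is equivalent to Assumption \ref{a:cusp}, while its hypothesis is equivalent to the bound $(\log\delta^{-1})^{1/4}$. The two sides of (b) agree in the following cases.

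\begin{corollary}\label{c:exact}
We have $\Sq(\mathcal CM_Q,\delta)\sim(\log\delta^{-1})^{\mu(Q)/4}$
\begin{itemize}
\item for every $Q$ satisfying Assumption \ref{a:cusp} with $d\le3$,
\item for generic $Q$ when $2l>3(d-1)$,
\item for products of transversal maps, where $\mu(Q)$ is the number of factors.
\end{itemize}
In particular, $Q(u)=(u_1^2,\dots,u_d^2)$ attains the exponent $d/4$.
\end{corollary}

\begin{remark}
Every $M_Q$ contains a parabola or a line segment, so a power loss is unavoidable in $L^p$ for $p>4$. We do not know whether $\mu(Q)/4$ is the correct exponent for all remaining maps in (b), and we do not determine the best $c$ in (c).
\end{remark}

For (a) we use a vector-valued version of the expression $\operatorname{Im}\sum_{i<j}f_i\bar f_j$ from \cite{CDW}. The cancellation is no longer exact, but its failure is of second order and can be summed. For (b) we adjoin all quadratic forms to $Q$ at a coarser resolution. This costs a factor $\nu(Q)$ and makes the cancellation available on half of the scales. Iteration then gives the exponent $\log_2\nu(Q)$.

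\medskip

\emph{Outline of the paper.}
Section \ref{s:prelim} describes the coverings and their additive geometry. Section \ref{s:manifold} contains the proof of Theorem \ref{t:manifold}, the bound $\nu(Q)\le2^{d-1}$, and the examples behind Corollary \ref{c:exact}. The upper bounds in Theorem \ref{t:cone} are proved in Section \ref{s:cone} and the lower bounds in Section \ref{s:lower}.

\smallskip

\textbf{Basic notation:}
\begin{itemize}
\item $\jb{x}=1+|x|$, and $\mathrm{Sym}(\R^d)$ is the space of real symmetric matrices.
\item $c,C>0$ and implicit constants depend only on $Q$ and on the fixed constant $D$ below. Cubes are parallel to the axes.
\item Frequencies are $\omega=(\xi,\eta,h)\in\R^d\times\R^l\times\R$, with dual variables $(x,t,s)$.
\end{itemize}

\section{Preliminaries}\label{s:prelim}

Put $N=\delta^{-1/2}$ and dilate by $(\xi,\eta,h)\mapsto(N\xi,N^2\eta,h)$. In these coordinates the canonical covering for $\mathcal CM_Q$ consists of the planks
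\[
\theta_n=\{(hu,\,hQ(u)+\zeta,\,h):|u-n|\le D,\ |\zeta|\le D,\ h\in[1/4,2]\},\qquad n\in\Z^d,
\]
with $|n|\lesssim N$. Here $D\ge2d$ is a fixed large constant. The covering for $M_Q$ consists of their slices $\theta_n^0\subseteq\R^{d+l}$ at $h=1$.

An \emph{$N$-family} $f=(f_n)$ is a family of Schwartz functions with $\supp\hat f_n\subseteq\theta_n$, indexed by the lattice points of a cube of side $N$. We put $f_\tau=\sum_{n\in\tau}f_n$ and
\[
\|f\|_*=\big\|\big(\sum_n|f_n|^2\big)^{1/2}\big\|_4 .
\]
Restricting $f$ to disjoint index sets $\tau$ gives $\sum_\tau\|f|_\tau\|_*^4\le\|f\|_*^4$. Let $\bS(N)$ be the best constant in $\|\sum f_n\|_4^4\le\bS(N)\|f\|_*^4$, and define $\bS_0(N)$ likewise with $\theta^0_n$. The substitution $u\mapsto u+n_0$ is linear in $\omega$, so the position of the cube is irrelevant. By the triangle inequality,
\[
\Sq(\mathcal CM_Q,\delta)^4\sim\bS(N),\qquad\Sq(M_Q,\delta)^4\sim\bS_0(N).
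\]

Let $\omega_i=(h_iu_i,h_iQ(u_i)+\zeta_i,h_i)\in\theta_{n_i}$, and set
\[
p_{ij}=\sqrt{h_ih_j}\,(u_i-u_j),\qquad\Delta(\xi,\eta,h)=h\eta-Q(\xi).
\]
Direct computation gives
\begin{equation}\label{e:Delta}
\Delta(\omega_i\pm\omega_j)=\pm Q(p_{ij})+(h_i\pm h_j)(\zeta_i\pm\zeta_j).
\end{equation}
If $\omega_1+\omega_2=(\xi,\eta,h)$, then
\begin{equation}\label{e:sum}
u_1=\frac{\xi+\lambda p_{12}}h,\qquad u_2=\frac{\xi-\lambda^{-1}p_{12}}h,\qquad\lambda=\sqrt{h_2/h_1}.
\end{equation}
If $\omega_1-\omega_3=(\xi,\eta,h)$ with $h\ne0$, then
\begin{equation}\label{e:diff}
u_1=\frac{\xi-\sqrt{h_3/h_1}\,p_{13}}h=\frac{\xi-p_{13}}h+O(|p_{13}|).
\end{equation}

Call $(n_1,\dots,n_4)$ \emph{resonant} if $\omega_1+\omega_2=\omega_3+\omega_4$ for some $\omega_i\in\theta_{n_i}$. Assumption \ref{a:cusp} with $b=y=0$ gives $|Q(v)|\sim|v|^2$. In that case every such solution satisfies
\begin{equation}\label{e:res}
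\begin{gathered}
\jb{n_1-n_3}\sim\jb{n_2-n_4}\lesssim\jb{n_1-n_2}\sim\jb{n_3-n_4},\\
|h_1-h_3|\,|n_1-n_2|\lesssim\jb{n_1-n_3},
\end{gathered}
\end{equation}
and the same with $3$ and $4$ exchanged. The first line follows from \eqref{e:Delta} and \eqref{e:sum}. The second follows from $(h_1-h_3)(u_1-u_2)=h_3(u_3-u_1)+h_4(u_4-u_2)$.

The lower bounds use a standard transference argument.

\begin{lemma}\label{l:transfer}
Let $T:\R^k\to\R^{d+l+1}$ be linear, let $\omega_i\in\R^{d+l+1}$, and let $g_{i,j}\in\mathcal S(\R^k)$ be finitely many functions with compact Fourier support. Suppose that $\omega_i+T(\supp\hat g_{i,j})$ lies in the interior of $\theta_{n(i,j)}$, where $|n(i,j)|\lesssim N$ and $j\mapsto n(i,j)$ is $O(1)$-to-one for each $i$. Then
\[
\int\big(\sum_i\big|\sum_jg_{i,j}\big|^2\big)^2\lesssim\bS(N)\int\big(\sum_{i,j}|g_{i,j}|^2\big)^2 .
\]
The same holds with $\R^{d+l}$, $\theta_n^0$ and $\bS_0$.
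\end{lemma}

\begin{proof}
Take $0\neq\psi\in\mathcal S$ with sufficiently small Fourier support near $0$, and random signs $\epsilon_i$. For $z\in\R^k$ apply the definition of $\bS$ to
\[
f_n(X)=\psi(X)\sum_{n(i,j)=n}\epsilon_i\,e^{\mathrm i\omega_i\cdot X}g_{i,j}(z+T^tX).
\]
Integrate in $z$, average over the signs, and use Khintchine's inequality.
\end{proof}

\section{Square function estimates for quadratic manifolds}\label{s:manifold}

\subsection{Proof of Theorem \ref{t:manifold}}\label{s:proofmanifold}

\emph{(i) implies (ii).} Let $v,v+a\in E_w$, so that $|2B_va+Q(a)|\le2$, and put $r=|a|$. We claim that, for a large constant $M$, either $r\le M$ or $B_v$ has a singular value in $[r/M,Mr]$.

Suppose not. Split $a=a'+a''$ according to the singular values below $r/M$ and above $Mr$. Then
\[
|B_va'|\le r^2/M,\qquad Mr|a''|\le|B_va''|\le|B_va|\lesssim r^2.
\]
Hence $|a''|\lesssim r/M$, $|a'|\sim r$ and $Q(a')+2B_va''=O(r^2/M)$. For $(b,e,y)=(2v,a',a'')/|a'|$, the left-hand side of \eqref{e:cusp} is $O(1/M)$. This contradiction proves the claim.

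Now let $X_0\subseteq E_w$ be finite and $1$-separated, with more than $C_d^k$ points for a suitable dimensional constant $C_d$. By pigeonholing there are $X_0\supseteq\dots\supseteq X_k$, each with at least two points, such that $\operatorname{diam}X_{i+1}\le\frac14\operatorname{diam}X_i$. From a point $v\in X_k$ we therefore see distances $r_0,\dots,r_k\ge1$ within $E_w$ with $r_{i+1}\le r_i/2$. By the claim, $k\lesssim1$. This proves (ii).

\smallskip

\emph{(ii) implies (iii).} By \eqref{e:Delta} and \eqref{e:sum} with $h_1=h_2=1$, the sets $\theta_n^0+\theta_{n'}^0$ have bounded overlap. Apply Plancherel's theorem to $(\sum f_n)^2$.

\smallskip

\emph{If (i) fails, there is a power loss.} For every large $R$ there are $b,y$ and a unit vector $e$ with
\[
|B(b,e)|+|Q(e)+B(b,y)|+|y|\le R^{-3}.
\]
The infimum of $|b|$ over such triples is a semialgebraic function of $R$, so it grows at most polynomially \cite[Proposition~2.6.1]{BCR}. We may thus assume $|b|\le R^C$. For $|i|,|\sigma|,|r|\lesssim R$ we have
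\begin{equation}\label{e:model}
Q(ib+\sigma e+ry)=i^2Q(b)+(\sigma^2-2ir)Q(e)+O(1/R).
\end{equation}
Take $\psi\in\mathcal S(\R)$ with $\psi(0)=1$ and $\supp\hat\psi\subseteq[-c,c]$, with $c$ small. For integers $1\le i,j\le R$ define
\[
g_{i,j}(x_1,x_2,t)=e^{\mathrm i(jx_1+j^2t)}\,\psi(x_1+2jt)\,\psi(R(x_2-2it))\,\psi(t).
\]
The frequencies $(\sigma,r,\tau)$ of $g_{i,j}$ satisfy $|\sigma-j|\le c$, $|r|\le cR$ and $\tau=\sigma^2-2ir+O(c)$. By \eqref{e:model}, Lemma \ref{l:transfer} applies with
\[
T(\sigma,r,\tau)=(\sigma e+ry,\tau Q(e)),\qquad\omega_i=(ib,i^2Q(b)),
\]
where $n(i,j)$ is a lattice point nearest to $ib+je$.

We have $|\sum_jg_{i,j}|\gtrsim R$ for $|x_1|,|x_2|\ll R^{-1}$ and $|t|\ll R^{-2}$. So the left-hand side in the lemma is $\gtrsim R^6R^{-4}=R^2$. On the right-hand side we integrate first in $x_1,x_2$ and find
\[
\int\big(\sum_{i,j}|g_{i,j}|^2\big)^2\lesssim R\int\big(1+\min(R,|t|^{-1})\big)\big(1+\min(R,|Rt|^{-1})\big)|\psi(t)|^4dt\lesssim R\log R.
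\]
Hence $\bS_0(R^{C+1})\gtrsim R/\log R$, which completes the proof. \qed

\smallskip

By homogeneity, (ii) implies that $\{|Q-w|\le r^2\}$ is covered by $O(1)$ balls of radius $r$, for every $r>0$. The definition of $\nu(Q)$ rescales in the same way.

\subsection{The multiplicity}

\begin{lemma}\label{l:nu}
Under Assumption \ref{a:cusp} we have $\nu(Q)\le2^{d-1}$. Moreover, $\nu(Q)=1$ if and only if Assumption \ref{a:trans} holds.
\end{lemma}

\begin{proof}
Under Assumption \ref{a:trans},
\begin{equation}\label{e:pm}
|v-v'|\,|v+v'|\lesssim|B(v-v',v+v')|=|Q(v)-Q(v')|,
\end{equation}
which gives $\nu=1$. If $B(b,e)=0$ with $b,e\ne0$, then the points $R^2b\pm Re$ have the same image, so $\nu\ge2$.

Suppose that $\nu>2^{d-1}$. For every $k$ we can then find $w_k$ and $\nu$ points of $E_{w_k}$ which are $k$-separated and lie in one cone with $\alpha=1/2$. Adding their negatives gives $2\nu>2^d$ sequences of points whose mutual distances tend to infinity.

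For one such sequence $v_k$ put
\[
T_k=(1+B_{v_k}^tB_{v_k})^{-1/2},\qquad P_k(x)=Q(v_k+T_kx)-w_k .
\]
Along a subsequence, $T_k\to T$ and $B_{v_k}T_k\to G$, with $|Tx|^2+|Gx|^2=|x|^2$, and $P_k$ converges to $P(x)=P(0)+2Gx+Q(Tx)$.

We claim that $DP$ has rank $d$ somewhere. Write $x=x'+x''\in\ker T\oplus(\ker T)^\perp$. If the claim fails, then
\[
P_0(x)=\lim_{R\to\infty}R^{-2}P(R^2x'+Rx'')=2Gx'+Q(Tx'')
\]
also has rank less than $d$ everywhere. By the rank theorem, $P_0$ is constant on a nontrivial compact arc. On this arc $Tx''$ is not constant, because $G$ is injective on $\ker T$. For fixed $R$ and large $k$, the curve $v_k+T_k(R^2x'+Rx'')$ thus has diameter $\gtrsim R$, while $Q$ varies by $O(R)$ on it. It is then covered by $O(1)$ balls of radius $O(R^{1/2})$, which is impossible for large $R$. This proves the claim.

Choose a linear map $\pi:\R^l\to\R^d$ such that, for each of the $2\nu$ sequences, the Jacobian of $\pi P$ does not vanish identically. These maps $\C^d\to\C^d$ are dominant, so some $z\in\C^d$ has a nondegenerate preimage under each of them. Such preimages persist for $\pi P_k$. For large $k$, the system $\pi(Q(v)-w_k)=z$ therefore has a nondegenerate complex solution within $O(1)$ of each of the $2\nu$ points. B\'ezout's theorem allows at most $2^d$ such solutions, a contradiction.
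\end{proof}

\subsection{Examples}

In the first three classes below we check that $1+\log_2\nu\le\mu$. Corollary \ref{c:exact} then follows from Theorem \ref{t:cone}. By Lemma \ref{l:nu}, this inequality holds whenever $\nu\le2$.

\smallskip

\emph{Products.} Let $Q(u^1,\dots,u^k)=(Q_1(u^1),\dots,Q_k(u^k))$ with transversal $Q_i$. Then $\mu\ge k$. By \eqref{e:pm}, $E_w$ lies within $O(1)$ of a set $\{(\pm v^1,\dots,\pm v^k)\}$. A narrow cone fixes the sign of the largest block, unless that block is $O(1)$. So $\nu\le2^{k-1}$.

\smallskip

\emph{Folds.} Suppose that
\begin{equation}\label{e:fold}
\dim(\im B_b+\R Q(e))=d\qquad\text{whenever }b,e\ne0\text{ and }B(b,e)=0.
\end{equation}
Taking $b=e$ shows that $Q$ vanishes only at $0$. Near a unit vector $b$ there are two possibilities. Either $Q$ is an immersion, or there are local coordinates $x$ in which $x_1,\dots,x_{d-1}$ are linear functionals of $Q$ and a further functional $q$ of $Q$ satisfies $\partial_{x_d}^2q\ne0$. For $q$ take a functional that annihilates $\im B_b$ but not $Q(e)$. In both cases $\{|Q-w|\le r^2\}$ is covered, in a fixed neighborhood of $b$, by two balls of radius $O(r)$. Compactness and homogeneity give (ii) of Theorem \ref{t:manifold} and $\nu\le2$.

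For fixed independent $b,e$, the maps $Q$ violating \eqref{e:fold} have codimension $l+(l-d+1)$ when $l\ge d$. For $b=e$ they have codimension $l$. The corresponding directions depend on $2(d-1)$ and $d-1$ parameters. So \eqref{e:fold} holds outside a proper algebraic subset when $2l>3(d-1)$.

For instance, a generic $Q:\R^3\to\R^4$ has $\Sq(\mathcal CM_Q,\delta)\sim(\log\delta^{-1})^{1/2}$. Indeed, no map in these dimensions is transversal: as observed by Hopf \cite{Hopf}, $Q/|Q|$ would embed $\R\mathbb P^2$ into $\mathbb S^3$.

\smallskip

\emph{Dimensions $d\le3$.} Let Assumption \ref{a:cusp} hold. If $\dim\ker B_b\le1$ for all $b\ne0$, then \eqref{e:fold} holds. Otherwise $d=3$, some $V=\ker B_b$ is a plane, and $Q(\sigma b+v)=\sigma^2Q(b)+Q(v)$ for $v\in V$.

Suppose that $B(e_1,e_2)=\lambda Q(b)$ for some nonzero $e_1,e_2\in V$. Then $\lambda=0$, since otherwise $(e_1,b/|b|)$ is a cusp. Hence $\mu=3$. If there is no such pair, then $Q|_V$ is transversal modulo $Q(b)$. By \eqref{e:pm}, $v\otimes v$ and then $\sigma^2$ are determined up to $O(1)$ on $E_w$. Hence $\nu\le2$.

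\smallskip

\emph{A cusp.} The map $Q(u)=(u_1^2,\,u_2^2+u_1u_3,\,u_3^2)$ has at most eight points in each fiber. Nevertheless both estimates lose a power of $\delta$, because the first two coordinate vectors form a cusp.

\section{Square function estimates for the conical extension}\label{s:cone}

Assumption \ref{a:cusp} is in force throughout this section. Let $\nu=\nu(Q)$, and let $\alpha$ be as in its definition. Fix an odd map $\kappa=(\kappa^1,\dots,\kappa^J)$ on $\R^d$, homogeneous of degree $0$, which is smooth with $|\kappa|=1$ away from the origin. We choose it so that each $\kappa^j$ is supported in a double cone $\{|x/|x|\pm e_j|\le\alpha/2\}$. For $N$-families $f,g$ on the same cube put
\[
A(f,g)=\sum_{n,n'}\kappa(n-n')f_n\overline{g_{n'}},\qquad A(f)=A(f,f).
\]
Let $\Phi(N)$ be the best constant in $\|A(f)\|_2^2\le\Phi(N)\|f\|_*^4$. By polarization, $\|A(f,g)\|_2^2\lesssim\Phi(N)(\|f\|_*+\|g\|_*)^4$. The main estimate is the following.

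\begin{proposition}\label{p:Phi}
$\Phi(N)\lesssim(\log N)^{\log_2\nu}$ for $N\ge2$.
\end{proposition}

We need some notation for symbols. For $m:(\Z^d)^4\to\C$ let
\[
\Lambda_f[m]=\sum m(n_1,n_2,n_3,n_4)\int f_{n_1}f_{n_2}\overline{f_{n_3}f_{n_4}} .
\]
Only resonant quadruples contribute. We have $\Lambda_f[m]=\Lambda_f[\tilde m]$, where $\tilde m$ is $m$ with $n_3$ and $n_4$ exchanged. Moreover,
\[
\|A(f)\|_2^2=\Lambda_f[k],\qquad k=\kappa(n_1-n_3)\cdot\kappa(n_4-n_2).
\]

For a symbol $m$ of two or four variables in the index cube, let $\|m\|_\cA$ be the infimal total mass of a representation of $m$ as a superposition of products $\prod_ic_i(n_i)$ with $|c_i|\le1$. This norm is submultiplicative. Multiplying a family by $c_i(n)$ does not increase $\|\cdot\|_*$, so H\"older's inequality gives
\begin{equation}\label{e:Anorm}
|\Lambda_f[m]|\le\|m\|_\cA\,\bS(N)\|f\|_*^4 .
\end{equation}
By Fourier inversion, $\|\psi(\sum_i\pi_i(n_i))\|_\cA\lesssim\|\hat\psi\|_1$ for arbitrary vector-valued maps $\pi_i$.

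Fix a smooth $\chi:\R^d\to[0,1]$ which equals $1$ for $|x|\le1$ and $0$ for $|x|\ge2$. Put $\kappa_r=(1-\chi(\cdot/r))\kappa$, so that $\kappa_{1/2}=\kappa$ on $\Z^d$. We can write $\kappa_r=\sum_{j\ge0}\psi(\cdot/2^jr)$ with a fixed $\psi\in C_c^\infty(\R^d\setminus\{0\})$. Let $[n]\in\rho\Z^d$ be the center of the grid cube of side $\rho$ containing $n$. Fourier inversion in each term gives, for $r\ge1/2$,
\begin{equation}\label{e:kappa}
\|\kappa_r(n-n')\|_\cA\lesssim\log N,\qquad
\|\kappa_r(n-n')-\kappa_r([n]-[n'])\|_\cA\lesssim\rho/r .
\end{equation}

The next deduction parallels the decomposition into dyadic gaps in \cite{CDW}.

\begin{proof}[Proof of the upper bounds in Theorem \ref{t:cone}, assuming Proposition \ref{p:Phi}]
Use a Whitney decomposition
\[
\big(\sum_nf_n\big)^2=\sum_{|n-n'|\lesssim1}f_nf_{n'}+\sum_{\rho}\sum_{\tau\sim\tau'}f_\tau f_{\tau'},
\]
where $1\le\rho\lesssim N$ is dyadic and $\tau,\tau'$ are dyadic cubes of side $\rho$ at distance $\sim\rho$. On the Fourier support of $f_\tau f_{\tau'}$ we have $1+|\Delta(\omega)|\sim\rho^2$ and $\operatorname{dist}(\xi/h,\tau)\lesssim\rho$. So these supports have bounded overlap.

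On $\tau\times\tau'$ we have $1=\kappa(n-n')\cdot\psi((n-n')/\rho)$, where $\psi$ is $\kappa$ times a smooth annular cutoff. The second factor has $\cA$-norm $O(1)$. Hence
\[
\|f_\tau f_{\tau'}\|_2^2=\|f_\tau\overline{f_{\tau'}}\|_2^2\lesssim\Phi(N)\|f|_{\tau\cup\tau'}\|_*^4 .
\]
Summation gives $\bS(N)\lesssim(1+\Phi(N))\log N$. Now use Proposition \ref{p:Phi} and Lemma \ref{l:nu}.
\end{proof}

\subsection{Cancellation for transversal maps}

For a quadruple put
\[
r=1+\min\{|n_i-n_j|:i\in\{1,2\},\ j\in\{3,4\}\}.
\]

\begin{lemma}\label{l:cancel}
Suppose that Assumption \ref{a:trans} holds. Let $R\ge1$, and let $m=\tilde m$ satisfy $|m|\le1_{r\ge R}$. Then $|\Lambda_f[mk]|\lesssim R^{-1}\|f\|_*^4$.
\end{lemma}

\begin{proof}
We have $2\Lambda_f[mk]=\Lambda_f[m(k+\tilde k)]$. By Plancherel's theorem, this is a constant multiple of
\[
\int\sum_{(n_1,n_2),(n_3,n_4)\in\mathcal P_\omega}m\,(k+\tilde k)\ \widehat{f_{n_1}f_{n_2}}(\omega)\,\overline{\widehat{f_{n_3}f_{n_4}}(\omega)}\,d\omega,
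\]
where $\mathcal P_\omega=\{(n,n'):\omega\in\theta_n+\theta_{n'}\}$.

Fix $\omega=\omega_1+\omega_2$ with $\omega_i\in\theta_{n_i}$, and put $z=\xi/h$ and $v=p_{12}/h$. For $(n_3,n_4)\in\mathcal P_\omega$, \eqref{e:Delta} and \eqref{e:pm} give $p_{34}=\pm p_{12}+O(1)$. After exchanging $n_3$ and $n_4$ if necessary, \eqref{e:sum} yields
\[
(n_1,n_2)=(z+\lambda v,\,z-v/\lambda)+O(1),\qquad(n_3,n_4)=(z+\lambda'v,\,z-v/\lambda')+O(1),
\]
with $\lambda,\lambda'\sim1$. Thus $r\sim\jb{(\lambda-\lambda')v}$. In particular, for $\rho\geq1$ there are $O(\rho)$ pairs $(n_3,n_4)$ with $r\le\rho$.

Up to errors $O(1)$, the vectors $n_1-n_3$ and $n_4-n_2$ are multiples of $v$ of opposite signs, while $n_1-n_4$ and $n_3-n_2$ are positive multiples of $v$. Unit vectors satisfy $1\mp a\cdot b=\frac12|a\mp b|^2$. Since $\kappa$ is odd and Lipschitz on the sphere, we get
\[
k=-1+O(r^{-2}),\qquad\tilde k=1+O(r^{-2}).
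\]
So the matrix $m(k+\tilde k)$ on $\mathcal P_\omega\times\mathcal P_\omega$ is dominated by the symmetric matrix $Cr^{-2}1_{r\ge R}$, whose row sums are $O(1/R)$. Schur's test and the identity $\sum_{n,n'}\|f_nf_{n'}\|_2^2=\|f\|_*^4$ finish the proof.
\end{proof}

Taking $m=1$ proves Proposition \ref{p:Phi} for $\nu=1$, and with it the upper bound in Theorem \ref{t:cone}(a). The rest of the section deals with $\nu\ge2$.

\subsection{A preliminary estimate}

We first prove a weaker bound, which will control the error terms. It uses two ideas from \cite{GWZ}: biorthogonality on thin ranges of heights, and a High-Low decomposition of the square function.

Fix a real $\varphi\in C_c^\infty(-1,1)$ with $\varphi\ge0$ and $\int\varphi^2=1$, and put $\gamma(h)=\int\varphi(h+a)\varphi(a)\,da$. For $K\ge0$ let $f_a=(f_{n,a})$ be obtained from $f$ by the Fourier multiplier $\varphi(Kh-a)$. Define the random family
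\[
f^K=\int f_a\,d\mathcal W(a),
\]
where $d\mathcal W$ is complex white noise. Thus $f^K$ arises from $f$ by a smooth random multiplier depending only on $h$.

Let $G(f,g)=\sum c(n,n')f_n\overline{g_{n'}}$. Wick's formula gives
\begin{equation}\label{e:wick}
\E\|G(f^K,g^K)\|_2^2=\Big\|\int G(f_a,g_a)\,da\Big\|_2^2+\iint\|G(f_a,g_b)\|_2^2\,da\,db .
\end{equation}
The Fourier transform of $\int G(f_a,g_a)\,da$ is $\gamma(Kh)\widehat{G(f,g)}$. Let $\Pi_K$ be the Fourier projection to $|h|\le c/K$, where $c$ is chosen so that $\gamma\ge1/2$ on $[-c,c]$. Since also $|\gamma|\le1$, we obtain
\begin{equation}\label{e:low}
\begin{gathered}
\|\Pi_KG(f,f)\|_2^2\le4\,\E\|G(f^K,f^K)\|_2^2,\\
\E\|f^K\|_*^4\le2\big\|\E\sum_n|f^K_n|^2\big\|_2^2\le2\|f\|_*^4 .
\end{gathered}
\end{equation}

\begin{lemma}\label{l:orth}
Let $f$ be an $N$-family, and let $\tau$ run over a grid of cubes of side $\rho\ge1$.
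\begin{enumerate}
\item[(a)] If $K\ge N/\rho$, and $m$ is bounded by $1$ and depends only on the cubes containing the $n_i$, then $|\E\Lambda_{f^K}[m]|\lesssim\E\|\sum_\tau|f_\tau^K|^2\|_2^2$.
\item[(b)] If $\rho\ge N^{1/2}$ and $G_\tau=\sum_{n\in\tau,\,|n-n'|\lesssim\rho}c(n,n')f_n\overline{f_{n'}}$ with $|c|\le1$, then
\[
\big\|\sum_\tau G_\tau\big\|_2^2\lesssim\sum_\tau\|G_\tau\|_2^2+\|f\|_*^4 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Wick's formula,
\[
\E\Lambda_{f^K}[m]=\iint\sum_{\tau_1,\dots,\tau_4}(m+\tilde m)\Big(\int f_{\tau_1,a}f_{\tau_2,b}\overline{f_{\tau_3,a}f_{\tau_4,b}}\Big)\,da\,db .
\]
Fix $a,b$ and a frequency $\omega$ of $f_{\tau_1,a}f_{\tau_2,b}$. By \eqref{e:Delta} and Theorem \ref{t:manifold}(ii), $p_{12}$ lies in $O(1)$ unit balls determined by $\omega$. Moreover $|p_{12}|\lesssim N$, and $\lambda$ in \eqref{e:sum} is determined up to $O(1/K)$. So there are $O(1)$ choices of $(\tau_1,\tau_2)$. By Plancherel's theorem, the expression is bounded by a constant times
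\[
\iint\sum_{\tau_1,\tau_2}\|f_{\tau_1,a}f_{\tau_2,b}\|_2^2\,da\,db=\big\|\E\sum_\tau|f_\tau^K|^2\big\|_2^2\le\E\big\|\sum_\tau|f_\tau^K|^2\big\|_2^2 .
\]

(b) We have $\|\Pi_N\sum G_\tau\|_2^2\lesssim\|f\|_*^4$ by \eqref{e:low} and part (a) with $K=N$ and unit cubes. Now fix a frequency $\omega=\omega_1-\omega_3$ of $G_\tau$ with $|h|\ge c/N$. By \eqref{e:Delta}, $p_{13}$ lies in $O(1)$ balls of radius $O(|h|^{1/2})$ determined by $\omega$. Also $|p_{13}|\lesssim\rho$. By \eqref{e:diff}, $u_1$ lies in $O(1)$ balls of radius $O(|h|^{-1/2}+\rho)=O(\rho)$. So there are $O(1)$ choices of $\tau$, and Plancherel's theorem applies.
\end{proof}

Let $\bS^K(N)$ and $\Phi^K(N)$ be the best constants in
\[
\E\big\|\sum_nf_n^K\big\|_4^4\le\bS^K(N)\|f\|_*^4,\qquad\E\|A(f^K)\|_2^2\le\Phi^K(N)\|f\|_*^4 .
\]
For $K=0$ the multiplier is a single complex Gaussian, so $\Phi^0=2\Phi$.

\begin{proposition}\label{p:crude}
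For large $K$ and all $N\geq 2$,
\[
\bS^K(N)+\Phi^K(N)\le C^{1+\log N/\log K}.
\]
Moreover, $\bS(N)\lesssim\exp(C\sqrt{\log N})$.
\end{proposition}

\begin{proof}
For $N\le K$ use Lemma \ref{l:orth}(a) with $\rho=1$, and \eqref{e:low}. For $N>K$ put $\rho=\max(N/K,N^{1/2})\le NK^{-1/2}$. Parts (a) and (b) of the lemma give
\[
\bS^K(N)\lesssim1+\bS^K(\rho).
\]

To estimate $\Phi^K$, split $\kappa(n-n')$ into three terms:
\[
\kappa(n-n')\chi\big(\tfrac{n-n'}\rho\big),\qquad\kappa_\rho([n]-[n']),\qquad\kappa_\rho(n-n')-\kappa_\rho([n]-[n']).
\]
The first contributes $O(1+\Phi^K(5\rho))$, by Lemma \ref{l:orth}(b), Fourier inversion for $\chi$, and polarization. For the second use Lemma \ref{l:orth}(a). Inserting random signs on the cubes shows that $\E\|\sum_\tau|f^K_\tau|^2\|_2^2\le\bS^K(N)\|f\|_*^4$, so this term contributes $O(\bS^K(N))$. The third contributes $O(\bS^K(N))$ by \eqref{e:kappa} and H\"older's inequality.

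Thus $X=1+\bS^K+\Phi^K$ satisfies $X(N)\le CX(NK^{-1/4})$. Iteration proves the first claim.

Finally, $F=\sum f_n$ is a constant multiple of $\int F_a\,da$, where $a$ ranges over an interval of length $O(K)$. Hence $|F|^2\lesssim K\,\E|F^K|^2$ and $\bS(N)\lesssim K^2\bS^K(N)$. Take $K=\exp(\sqrt{\log N})$.
\end{proof}

\subsection{Induction on scales}

For $S\in\mathrm{Sym}(\R^d)$ let $U_S$ be the Fourier multiplier $e^{\mathrm ih\,Su\cdot u}$, where $u=\xi/h$. We will regard $S$ as an additional space variable. First we show that small $S$ hardly change $\|\cdot\|_*$.

\begin{lemma}\label{l:stable}
Let $f$ be an $N$-family and $\sigma=N|S|$. Then
\[
\|U_Sf\|_*\le\big(1+C\sigma(1+\sigma)^C\log N\big)\|f\|_* .
\]
\end{lemma}

\begin{proof}
Shifting the indices changes $U_S$ only by a translation, so we may assume $|n|\lesssim N$. For given $n,n'$ let $V$ be the multiplier $e^{\mathrm ih\,S(u-n)\cdot(u-n')}$. It also differs from $U_S$ by a translation. Therefore $\|U_Sf_n\,U_Sf_{n'}\|_2=\|Vf_n\,Vf_{n'}\|_2$.

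Choose an even $w\sim\jb{\cdot}^{-2d-2}$ on $\R^{d+1}$ whose Fourier transform is compactly supported; it is then of class $C^d$. Put $w_n(x,s)=w(x,s+n\cdot x)$. Near $\theta_n$, the symbol of $V-1$ and its derivatives in $(\xi-hn,h)$ up to any fixed order are $O(\sigma')$, where $\sigma'=\sigma(1+\sigma)^C$. Hence
\[
|Vf_n|\le|f_n|+C\sigma'\,w_n*|f_n|,
\]
uniformly in $n'$, with convolution in $(x,s)$. The same holds for $f_{n'}$. Summing over $n,n'$ gives
\[
\|U_Sf\|_*\le\|f\|_*+C\sigma'\big\|\sum_nw_n*|f_n|^2\big\|_2^{1/2}.
\]

By duality it remains to prove the plate maximal estimate
\[
\big\|\sup_{|n|\lesssim N}|w_n*g|\big\|_2\lesssim\log N\,\|g\|_2 .
\]
We use Sobolev embedding in the parameter, as in \cite{MSS}, and let $n$ be real. Note that $\hat w_n(\xi,h)=\hat w(\xi-hn,h)$. It suffices to treat $O(\log N)$ pieces of $g$: those with $|h|\sim\lambda$ for dyadic $1/N\le\lambda\lesssim1$, and one with $|h|\lesssim\lambda=1/N$. Sobolev embedding on cubes of side $1/\lambda$ gives
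\[
\sup_{|n|\lesssim N}|w_n*g|^2\lesssim\sum_{|\beta|\le d}\lambda^{d-2|\beta|}\int_{|n|\lesssim N}|\partial_n^\beta w_n*g|^2\,dn .
\]
For fixed $(\xi,h)$, the function $\partial_n^\beta\hat w_n$ is $O(\lambda^{|\beta|})$, and it is supported in a set of $n$ of measure $O(\lambda^{-d})$ within $|n|\lesssim N$. By Plancherel's theorem each piece contributes $O(\|g\|_2)$.
\end{proof}

\begin{proposition}\label{p:step}
Let $N$ be large, $L=\log N$, and $\exp(L^{2/3})\le K\le N^{1/20}$. Then, uniformly in $K_0\ge0$,
\begin{equation}\label{e:step}
\Phi^{K_0}(N)\le\nu\,(1+C/L)\,\Phi^{K_0}(K^5N^{1/2})+C\big(1+\Phi^K(N)\big).
\end{equation}
\end{proposition}

\begin{proof}
Put $\rho=(KN)^{1/2}$. By Proposition \ref{p:crude},
\begin{equation}\label{e:small}
K^{-1}L^2\,\bS(N)\lesssim1 .
\end{equation}
Let $\phi$ be a function on $\mathrm{Sym}(\R^d)$ with $\|\phi\|_2=1$, whose Fourier transform is a constant multiple of a standard smooth cutoff that equals $1$ on the ball of radius $(1-1/L)\rho$ and vanishes outside the ball of radius $\rho$. Then $\int(\rho|S|)^j|\phi|^2dS\lesssim_jL^j$. Since we need a cutoff at frequency $\rho^2$, we set $\phi_1(S)=c_\rho\,\phi(\rho S)$, again with $\|\phi_1\|_2=1$. Thus $\hat\phi_1$ is supported in the ball of radius $\rho^2=KN$, and $\int(N|S|)^j|\phi_1|^2dS\lesssim_j(L/K)^j$. Lemma \ref{l:stable} gives
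\begin{equation}\label{e:stable}
\int\|U_Sg\|_*^4\,|\phi_1(S)|^2dS\le(1+C/L)\|g\|_*^4
\end{equation}
for every $N$-family $g$. For a fixed $N$-family $f$ write
\[
\bar\Lambda[m]=\int\Lambda_{U_Sf}[m]\,|\phi_1(S)|^2dS .
\]

\emph{Step 1: Adjoining the variable $S$.} We claim that
\begin{equation}\label{e:adjoin}
\|A(f)\|_2^2\le\nu(1+C/L)\,\bar\Lambda[k]+4\Phi^K(N)\|f\|_*^4 .
\end{equation}
The last term bounds $\|\Pi_KA(f)\|_2^2$, by \eqref{e:low}. Fix $\omega$ with $|h|\ge c/K$ and a component $A^j$ of $A$, and put $G(S)=\widehat{A^j(U_Sf)}(\omega)$. The spectrum of $G$ lies in the set of matrices
\[
h_1u_1\otimes u_1-h_3u_3\otimes u_3=\frac{\xi\otimes\xi-p\otimes p}h,\qquad p=p_{13},
\]
where $\omega_1-\omega_3=\omega$ and $\kappa^j(n_1-n_3)\ne0$. Here $|p|\lesssim N$ and $Q(p)=-\Delta(\omega)+O(|h|)$.

If $|\Delta(\omega)|\lesssim1$, then $|p|\lesssim1$, and the spectrum lies in one ball of radius $O(K)$. Otherwise $|p|$ is large, so one of $\pm p$ lies in the cone of aperture $\alpha$ around $e_j$. By the definition of $\nu$, it lies in one of $\nu$ balls of radius $O(|h|^{1/2})$. In both cases the spectrum lies in $\nu$ balls of radius $O(NK^{1/2})\le\rho^2/L$.

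Let $\mathcal V$ be the volume of the ball of radius $\rho^2$, for the measure that makes Fourier inversion and Plancherel's theorem free of constants. The spectrum of $G\phi_1$ has measure at most $\nu(1+C/L)\mathcal V$, and $|\phi_1(0)|^2\ge(1-C/L)\mathcal V$. Applying Cauchy--Schwarz to the inversion formula for $(G\phi_1)(0)$, as in Nikolskii's inequality, we get
\[
|G(0)|^2\le\nu(1+C/L)\int|G\phi_1|^2dS .
\]
Integration in $\omega$ and summation in $j$ prove \eqref{e:adjoin}.

\smallskip

\emph{Step 2: Localization.} Let $[n]$ refer to the grid of side $\rho$. Fix a real $\psi\in C_c^\infty(\R^d)$ with $\int\psi^4=1$, and put
\[
f^{(z)}_n=\psi\Big(\frac{[n]}{K^4\rho}-z\Big)f_n,\qquad W=\int_{\R^d}\prod_{i=1}^4\psi\Big(\frac{[n_i]}{K^4\rho}-z\Big)dz .
\]
Each $f^{(z)}$ is a $K^5N^{1/2}$-family, and $\int\|f^{(z)}\|_*^4\,dz\le\|f\|_*^4$ by Cauchy--Schwarz. The symbol $W$ is a smooth compactly supported function of the differences $([n_1]-[n_j])/(K^4\rho)$, and it equals $1$ at the origin. We claim that
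\begin{equation}\label{e:localize}
|\bar\Lambda[k(1-W)]|\lesssim\big(1+\Phi^K(N)\big)\|f\|_*^4 .
\end{equation}
Put
\[
\chi_2=\chi\Big(\frac{[n_1]-[n_2]}{K^3\rho}\Big),\qquad\chi_j=\chi\Big(\frac{[n_1]-[n_j]}{K\rho}\Big)\quad(j=3,4).
\]
These symbols and $W$ have $\cA$-norm $O(1)$. We split $1-W=m_1+m_2+m_3$, where
\begin{gather*}
m_1=(1-W)\chi_2,\qquad m_2=(1-W)(1-\chi_2)(\chi_3+\chi_4),\\
m_3=(1-W)(1-\chi_2)(1-\chi_3-\chi_4).
\end{gather*}

\emph{The term $m_1$.} By \eqref{e:res}, a resonant quadruple with $\chi_2\ne0$ has diameter $O(K^3\rho)$. So we may insert a smooth cutoff to this range in all three differences. Its product with $1-W$ has $\cA$-norm $O(1/K)$. Also $\|k\|_\cA\lesssim L^2$ by \eqref{e:kappa}. Now \eqref{e:Anorm}, \eqref{e:small} and \eqref{e:stable} give $|\bar\Lambda[km_1]|\lesssim\|f\|_*^4$.

\emph{The term $m_2$.} Let $j\in\{3,4\}$. Where $(1-\chi_2)\chi_j\ne0$, \eqref{e:res} gives $|h_1-h_j|\lesssim K^{-2}$. On the Fourier side we may therefore insert the factor $(\beta\gamma^2)(K(h_1-h_j))$, where $\beta\in C_c^\infty$ and $\beta\gamma^2=1$ near $0$. Expand $\beta$ by Fourier inversion, which produces translations in $s$, and expand $(1-W)(1-\chi_2)\chi_j$ into products. This writes $\Lambda_{U_Sf}[km_2]$ as a superposition, of total mass $O(1)$, of the expressions
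\[
\iint\big(A(g^1_a,g^3_a),A(g^4_b,g^2_b)\big)_{L^2}\,da\,db,\qquad
\iint\big(A(g^1_a,g^3_b),A(g^4_a,g^2_b)\big)_{L^2}\,da\,db .
\]
They correspond to $j=3$ and $j=4$, and the $g^i$ are $N$-families with $\|g^i\|_*\le\|U_Sf\|_*$. By Cauchy--Schwarz, \eqref{e:wick} and polarization, both are $O(\Phi^K(N)\|U_Sf\|_*^4)$. Now apply \eqref{e:stable}.

\emph{The term $m_3$.} On resonant quadruples, \eqref{e:res} gives $|n_1-n_2|\lesssim\jb{n_1-n_3}+\jb{n_1-n_4}$. So $\chi_2\ne1$ forces $\chi_3\chi_4=0$. Hence $m_3\ne0$ implies $\chi_3\ne1$ and $\chi_4\ne1$, and then $r\gtrsim K\rho$ by \eqref{e:res}. We may thus replace $\kappa$ by $\kappa_{cK\rho}$ in $k$. Replacing next each $n_i$ by $[n_i]$ creates an error of $\cA$-norm $O(L/K)$, by \eqref{e:kappa}. As for $m_1$, this error contributes $O(\|f\|_*^4)$.

On resonant quadruples, the remaining symbol equals $m_3\,k(n')\,1_{r(n')\ge cK}$, where $n_i'=[n_i]/\rho\in\Z^d$. It depends only on the $n_i'$, and $m_3=\tilde m_3$. For fixed $t\in\R^l$ consider
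\[
F_{n'}(x,S,s)=\phi_1(S)\sum_{[n]=\rho n'}U_Sf_n(x,t,s).
\]
Its frequencies have the form $(hu,\,hu\otimes u+O(\rho^2),\,h)$ with $|u-\rho n'|\lesssim\rho$. After parabolic dilation by $\rho$, this is a family for the map $u\mapsto u\otimes u$, which satisfies Assumption \ref{a:trans}. Apply Lemma \ref{l:cancel} with $R\sim K$ and integrate in $t$. With $\tau$ running over the cubes of side $\rho$, we obtain the bound
\[
K^{-1}\int\big\|\sum_\tau|U_Sf_\tau|^2\big\|_2^2\,|\phi_1|^2dS\lesssim K^{-1}\bS(N)\|f\|_*^4\lesssim\|f\|_*^4 .
\]
Here we used random signs, \eqref{e:stable} and \eqref{e:small}. This proves \eqref{e:localize}.

\smallskip

\emph{Step 3: Conclusion.} By \eqref{e:adjoin} and \eqref{e:localize},
\[
\|A(f)\|_2^2\le\nu(1+C/L)\iint\|A(U_Sf^{(z)})\|_2^2\,|\phi_1|^2\,dS\,dz+C\big(1+\Phi^K(N)\big)\|f\|_*^4 .
\]
Apply this to $f^{K_0}$ and take expectations. The random multiplier commutes with $U_S$ and with the localization. So \eqref{e:step} follows from \eqref{e:stable}, \eqref{e:low} and $\int\|f^{(z)}\|_*^4dz\le\|f\|_*^4$.
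\end{proof}

\begin{proof}[Proof of Proposition \ref{p:Phi}]
Only $\nu\ge2$ remains. We use \eqref{e:step} twice.

First take $K=N^{1/20}$. Then $\Phi^K(N)\lesssim1$ by Proposition \ref{p:crude}, so $\Phi^{K_0}(N)\lesssim1+\Phi^{K_0}(N^{3/4})$. Since $\Phi^{K_0}(K_0)\lesssim1$, iteration gives
\begin{equation}\label{e:poly}
\Phi^{K_0}(N)\lesssim(\log N/\log K_0)^{C_1}
\end{equation}
for $N\ge K_0\gg1$, with some constant $C_1\ge2$.

Now take $K_0=0$ and $K=\exp(L^{1-\epsilon})$, where $\epsilon=1/(2C_1)$. By \eqref{e:poly}, $\Phi^K(N)\lesssim L^{1/2}$. Hence $X(L)=\Phi(e^L)$ satisfies, for large $L$,
\[
X(L)\le\nu(1+C/L)\,X(L/2+5L^{1-\epsilon})+CL^{1/2}.
\]
Put $L_0=L$ and $L_{j+1}=L_j/2+5L_j^{1-\epsilon}$, and stop when $L_j$ falls below a large constant. The sequence decreases geometrically, so $\sum_jL_j^{-\epsilon}\lesssim1$. It follows that $L_j\sim2^{-j}L$ and $\prod_j(1+C/L_j)\lesssim1$. Since $\nu>2^{1/2}$, we conclude that
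\[
X(L)\lesssim\sum_{1\le2^j\lesssim L}\nu^j(2^{-j}L)^{1/2}\lesssim L^{\log_2\nu}.\qedhere
\]
\end{proof}

\section{Lower bounds for the conical extension}\label{s:lower}

For Theorem \ref{t:cone}(c), use the example of Section \ref{s:proofmanifold} in Lemma \ref{l:transfer}, appending the last coordinate $1$ to $\omega_i$ and $0$ to $T$.

For (a) and (b), let $e_1,\dots,e_\mu$ be unit vectors with $B(e_i,e_j)=0$ for $i\ne j$. We show that $\bS(N)\gtrsim(\log N)^\mu$. For the cone in $\R^3$ this lower bound is in \cite{CDW}.

Fix the following functions:
\begin{itemize}
\item $a\in C_c^\infty(0,1)$ with $a=1$ on $[1/4,3/4]$, and a nonzero $\beta\in C_c^\infty(1/2,1)$ with $\beta\ge0$;
\item a smooth $\psi$ supported in $[-1,1]^\mu$ with $\sum_{j\in\Z^\mu}\psi(\cdot-j)=1$;
\item $\Psi\in\mathcal S(\R^\mu)$ with small Fourier support near $0$ and $|\Psi|\gtrsim1$ on $[0,1]^\mu$.
\end{itemize}
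For $(x,t,s)\in\R^\mu\times\R^\mu\times\R$ put $P(\sigma)=s+\sum_i(x_i\sigma_i+t_i\sigma_i^2)$ and
\[
g_j(x,t,s)=\Psi(t)\iint e^{\mathrm ihP(\sigma)}\psi(\sigma-j)\prod_ia(\sigma_i/N)\,\beta(h)\,d\sigma\,dh .
\]
Since $Q(\sum\sigma_ie_i)=\sum\sigma_i^2Q(e_i)$, Lemma \ref{l:transfer} applies with $T(\xi,\eta,h)=(\sum\xi_ie_i,\sum\eta_iQ(e_i),h)$. It gives
\begin{equation}\label{e:test}
\int\big|\sum_jg_j\big|^4\lesssim\bS(N)\sum_{j,j'}\int|g_jg_{j'}|^2 .
\end{equation}

Integration by parts shows that $|g_j|\lesssim_M(\jb t\jb{\nabla P(j)}\jb{P(j)})^{-M}$. Let $k=j-j'$, and use $x'=\nabla P(j')$, $s'=P(j')$ and $t$ as coordinates. Then
\[
\partial_iP(j)=x_i'+2t_ik_i,\qquad P(j)=s'+x'\cdot k+\sum_it_ik_i^2 .
\]
Integrate first in the $t_i$ for which $|k_i|$ is largest, using the decay in $P(j)$. This gives a factor $\jb k^{-2}$. Each other $t_i$ gives a factor $\jb{k_i}^{-1}$. Hence
\[
\int|g_jg_{j'}|^2\lesssim\jb k^{-1}\prod_i\jb{k_i}^{-1},
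\]
which is summable in $k\in\Z^\mu$. The sum on the right of \eqref{e:test} is therefore $O(N^\mu)$.

On the other hand, suppose that $CN^{-2}\le t_i\le1$ and $-x_i/(2t_i)\in[N/3,2N/3]$ for all $i$. Stationary phase gives
\[
\int e^{\mathrm ih(x_i\sigma_i+t_i\sigma_i^2)}a(\sigma_i/N)\,d\sigma_i=\Big(\frac{\pi\mathrm i}{ht_i}\Big)^{1/2}e^{-\mathrm ihx_i^2/(4t_i)}\big(1+O(t_i^{-1}N^{-2})\big).
\]
So $|\sum_jg_j|\gtrsim\prod_it_i^{-1/2}$ when $|s-\sum_ix_i^2/(4t_i)|\le c$. It follows that
\[
\int\big|\sum_jg_j\big|^4\gtrsim\Big(\int_{CN^{-2}}^1t^{-2}\,Nt\,dt\Big)^\mu\sim(N\log N)^\mu .
\]
By \eqref{e:test}, $\bS(N)\gtrsim(\log N)^\mu$. This completes the proof of Theorem \ref{t:cone}. \qed

\end{document}
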